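\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem,indentfirst}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\T}{\mathsf T}

\title{Optimal Rates of Estimation for Bergomi-Type Volatility Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
How well the dynamics of volatility can be learned depends heavily on what is observed.
From $n$ prices of the underlying asset, the Hurst parameter $H$ of a rough volatility model cannot be estimated faster than $n^{-1/(4H+2)}$ \cite{CHLRS}.
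Option prices are more informative. They have recently been used both in a nonparametric framework \cite{CT} and in the parametric framework of forward variance models \cite{FT,Tomita}.
This paper studies the best attainable rate of convergence in the latter framework.

We work with the Bergomi-type model \cite{Bergomi}
\[
\frac{dV_t^u}{V_t^u}=k(\theta,u-t)\,dW_t,\qquad 0\le t\le u\le1,
\]
for the forward variance $V_t^u$, where $W$ is a one-dimensional Brownian motion and $\theta$ is unknown. The leading example is
\begin{equation}\label{power}
k(\theta,x)=\eta(x+c)^{H-1/2},\qquad \theta=(\eta,H).
\end{equation}
For $c=0$ and $0<H<1/2$ this is the rough Bergomi model \cite{BFG}. For $c>0$ it is the shifted kernel fitted to market data in \cite{FT}.
The cumulative forward variance $I_t^T=\int_t^TV_t^u\,du$ is the price of a static portfolio of options. The data are its exact values at the dates $t_i=i/n$ and at $d$ maturities $T_j$, whose mesh is denoted by $h$.

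Fukasawa and Tomita \cite{FT} introduced this experiment. For positive $C^2$ kernels and $h=o(n^{-1/2})$, they proved that a regularized quasi maximum likelihood estimator is asymptotically mixed normal at rate $\sqrt n$.
Using a composite likelihood, Tomita \cite{Tomita} removed the regularization, admitted singular kernels, and relaxed the identifiability and mesh conditions. The rate is again $\sqrt n$, the classical rate for a diffusion coefficient \cite{GJ}.
In both papers, the contrast is designed to get around the fact that one Brownian motion drives all maturities.
Such degeneracy can, however, speed up estimation. F\'eron, Gruet and Hoffmann \cite{FGH} obtained the rate $n$ for the exponential decay parameter of a two-factor model observed at three maturities. Their argument compares shocks across maturities, which reveals the shape of a kernel but not its scale.

Our first contribution is that the rate $\sqrt n$ can be beaten for every nonconstant kernel, regular or singular, and for all parameters including the scale.
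We give an explicit estimator whose error is $o_p(n^{-1/2})$ under the hypotheses of \cite{FT}. If the initial curve is also Lipschitz, it is asymptotically normal at rate $n$.
The scale is read off the It\^o correction $-k^2/2$ in the logarithmic forward variance, the analogue of the drift condition of \cite{HJM}. This correction can be separated from the noise because $k^2$ is not a multiple of $k$.

Our main contribution is the optimal rate for the kernel \eqref{power} with $H-1/2\notin\mathbb Z$, which covers the whole rough range. For equally spaced maturities and $\log n\asymp\log d$, the minimax rate for $(\eta,H)$ is
\[
\exp\bigl(-\min(n,d)^{1+o(1)}\bigr).
\]
The upper bound requires no relation between $n$ and $d$, and it is uniform over all positive continuous initial curves, which remain unknown. Under the mesh condition of \cite{FT}, it replaces the error $n^{-1/2}$ by $\exp(-n^{1/2-\delta})$ for any $\delta>0$.

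The mechanism is analytic continuation in the maturity. When $u+c$ travels once around the origin, the kernel is multiplied by $\zeta=e^{2\pi\ii(H-1/2)}$. The martingale part of $\log V_t^u$ is then multiplied by $\zeta$, and the It\^o correction by $\zeta^2$.
Up to an exponentially small error, both branches of $V_t^u/V_0^u$ are static linear combinations of the observations. Hence the data satisfy an explicit nonlinear relation at every early date. The weights in these combinations depend on the unknown initial curve, and the main work is to show that no choice of weights makes a wrong parameter satisfy the relation.

Like the theory in \cite{FT,Tomita}, our results concern exact observations. The exponentially accurate estimator uses exponentially large weights. It serves to identify the information in the model and is not proposed for noisy quotes.

We state the results in Section~\ref{sec:results} and collect general tools in Section~\ref{sec:tools}. Section~\ref{sec:normal} treats general kernels. The upper and lower bounds for power-law kernels are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

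\section{Statement of Results}\label{sec:results}
\subsection{Notation and Assumptions.}
Let $\Theta\subset\R^q$ be compact and convex, and let $\theta\in\Theta$ be the true value. We abbreviate $k(\theta,x)$ to $k(x)$ and write $k'$ for its derivative in $x$. For a Brownian motion $W$ on $(\Omega,\mathscr F,P)$ and $0\le t\le u\le1$, put
\[
\begin{gathered}
y_t(u)\coloneqq\int_0^tk(u-s)\,dW_s,\qquad G_t^\xi(u)\coloneqq\int_0^tk(\xi,u-s)^2ds,\qquad G_t\coloneqq G^\theta_t,\\
X_t\coloneqq y_t-G_t/2,\qquad V_t^u\coloneqq V_0^ue^{X_t(u)}.
\end{gathered}
\]
We observe $I_{t_i}^{T_j}$ for $t_i=i\Delta$, $\Delta=1/n$, $0\le i\le n$, and $0=T_0<\dots<T_d\le1$, with the convention $I_t^T=0$ for $t\ge T$. Set
\[
J_t^j\coloneqq I_t^{T_j}-I_t^{T_{j-1}},\qquad h\coloneqq\max_j(T_j-T_{j-1}),\qquad m\coloneqq\min(n,1/h).
\]
\begin{hyp}\label{A1}
The unknown curve $V_0^\cdot$ is positive, continuous and non-random. Limits are taken as $m\to\infty$ and $T_d\to1$.
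\end{hyp}
\begin{hyp}\label{A2}
Each $k(\xi,\cdot)$ is positive, square integrable and $C^1$ on $(0,1]$. The functions $k$ and $\nabla_\xi k$ are continuous on $\Theta\times(0,1]$.
\end{hyp}
\begin{hyp}\label{A3}
We have $k(\xi,\cdot)\ne k(\theta,\cdot)$ for $\xi\ne\theta$. The parameter derivatives $\partial_1k(\theta,\cdot),\dots,\partial_qk(\theta,\cdot)$ are linearly independent.
\end{hyp}
These conditions are implied by the hypotheses of the central limit theorems in \cite{FT} and in \cite{Tomita}.

\subsection{Asymptotic Normality at Rate $n$.}
Fix a window $L=[x_1,x_2]\subset(0,1)$ and a horizon $\tau\in(0,1-x_2)$. Let $n_0=\lfloor n\tau\rfloor$ and $\langle f,g\rangle=|L|^{-1}\int_Lfg$, with norm $\|\cdot\|$.
Following \cite{Tomita}, we use the increments $\log(J_{t_i}^j/J_{t_{i-1}}^j)$. We place them at the midpoints $\bar T_j=(T_{j-1}+T_j)/2$ and interpolate linearly in maturity. For $i\le n_0$ and $x\in L$, let $Y_i(x)$ be the interpolated value at $x+\bar t_i$, where $\bar t_i=t_i-\Delta/2$. Define
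\[
A\coloneqq\sum_{i=1}^{n_0}Y_i,\qquad
S\coloneqq\sum_{i=1}^{n_0}\Bigl(Y_i-\frac A{n_0}\Bigr)\Bigl\langle Y_i-\frac A{n_0},1\Bigr\rangle,\qquad
\hat p\coloneqq\frac S{\langle S,1\rangle}.
\]
Let $\hat b_1\hat p+\hat b_2\hat p^2$ be the orthogonal projection of $A$ onto $\operatorname{span}(\hat p,\hat p^2)$, and put
\[
\hat k\coloneqq(-2n\hat b_2/n_0)_+^{1/2}\,\hat p,\qquad
\hat\theta\in\operatorname*{arg\,min}_{\xi\in\Theta}\|\hat k-k(\xi,\cdot)\|.
\]
Minimizers are chosen measurably, and the estimator is arbitrary where these expressions are undefined.

We call $L$ \emph{admissible} if $k$ is not constant on $L$ and Assumption~\ref{A3} holds for the restrictions to $L$. In that case, let $\varkappa$ be the coefficient of $k^2$ in the projection of $k'$ onto $\operatorname{span}(k,k^2)$. Let $\mathsf v\in\R^q$ be the coefficient vector of the projection of $k$ onto $\operatorname{span}(\partial_1k,\dots,\partial_qk)$. Finally, let $\omega(r)$ be the sum of $r$, the modulus of continuity of $V_0^\cdot$, and that of $k'$ on $[x_1/2,1]$.

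\begin{thm}\label{thm:general}
Suppose that Assumptions~\ref{A1}--\ref{A3} hold and that $L$ is admissible.
\begin{enumerate}
\item $\|\hat k-k\|+|\hat\theta-\theta|=O_p(n^{-1}+h\omega(h))$.
\item If $\theta$ is an interior point and $nh\omega(h)\to0$, then $n(\hat\theta-\theta)$ converges stably in law to a centered Gaussian vector, independent of $\mathscr F$, with covariance $\varkappa^2\mathsf v\mathsf v^\T/(12\tau)$.
\end{enumerate}
\end{thm}
\noindent We prove this in Section~\ref{sec:normal}.

In particular, $\sqrt n(\hat\theta-\theta)\to0$ in probability whenever $\sqrt n\,h\omega(h)\to0$. This follows from the mesh condition of \cite[Theorem~2.2]{FT}. For kernels that are $C^2$ away from the origin, it also follows from the conditions of \cite{Tomita}. The covariance in (ii) has rank at most one, so all the remaining directions converge faster than $1/n$.

\begin{rem}
If $k$ is not constant on $(0,1)$, then $L_r=[1/r,1-1/r]$ is admissible for all large $r$. Otherwise, for every $r$, either $k(\xi_r,\cdot)=k$ on $L_r$ for some $\xi_r\ne\theta$, or a directional derivative vanishes on $L_r$. Taking subsequential limits of the points and of the unit directions contradicts Assumption~\ref{A3}.

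When Assumption~\ref{A3} holds at every point of $\Theta$, as in \cite{FT}, the same argument gives one $r_0$ such that it holds on $L_{r_0}$ for all $\theta$. One may then use the first $r\ge r_0$ for which $\|\hat p-1\|>m^{-1/2}$, with $\tau=1/(2r)$. By Lemma~\ref{lem:shape}, this selects a fixed admissible window with probability tending to one. Thus no knowledge of $\theta$ is needed.
\end{rem}

\begin{rem}\label{rem:const}
Constant kernels must be excluded. If $k\equiv\eta$ and $V_0\equiv1$, then $I_{t_i}^{T_j}=(T_j-t_i)_+\exp(\eta W_{t_i}-\eta^2t_i/2)$. The data reduce to at most $n$ independent $\mathcal N(-\eta^2\Delta/2,\eta^2\Delta)$ variables, and the minimax rate for $\eta$ is $n^{-1/2}$.
\end{rem}

\subsection{The Optimal Rate for Power-Law Kernels.}
\begin{hyp}\label{A4}
The kernel is \eqref{power} with a known $c\ge0$. On $\Theta$ we have $\eta>0$, and also $H>0$ if $c=0$. The true value lies in a compact set $\Theta_0\subset\Theta$ on which $H-1/2\notin\mathbb Z$.
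\end{hyp}
Fix $\delta\in(0,1/4)$ and put
\[
D\coloneqq\lfloor m^{1-3\delta}\rfloor,\quad K\coloneqq\lfloor m^{1-2\delta}\rfloor,\quad
B\coloneqq(\log\log m)^D,\quad \epsilon_m\coloneqq(\log m)^{-D}.
\]
We use $K$ dates and $2D+1$ maturity intervals. The dates are $s_i=(2i-1)\Delta_m$, $1\le i\le K$, where $\Delta_m=\lceil n/m\rceil/n\in[1/m,2/m]$.
Let $x_0=c+1/2$, $u(v)=x_0e^v-c$ and $\sigma=1/(8x_0D)$. For $|l|\le D$, let $\mathcal C_l=(T_{j(l)-1},T_{j(l)}]$ be the interval containing $u(l\sigma)$, and set
\[
R_i\coloneqq\bigl[J_{s_i}^{j(l)}/J_0^{j(l)}\bigr]_{|l|\le D}.
\]
For $\xi=(\eta,H)$, $\zeta=\zeta(\xi)=e^{2\pi\ii(H-1/2)}$ and $|w-1|<1$, define, with the principal branch,
\[
\Psi(\xi,t,w)\coloneqq w^{\zeta}\exp\Bigl(\frac{\zeta-\zeta^2}2\,G_t^\xi(1/2)\Bigr).
\]
The contrast function is
\begin{equation}\label{contrast}
U(\xi)\coloneqq\min_{\alpha\in\mathcal A,\ \beta\in\mathcal B}\ \max_{i\le K}\bigl|\beta^\T R_i-\Psi(\xi,s_i,\alpha^\T R_i)\bigr|,
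\end{equation}
where
\[
\mathcal A=\Bigl\{\alpha\in\R^{2D+1}:\sum_l\alpha_l=1,\ |\alpha|_1\le2\Bigr\},\qquad
\mathcal B=\{\beta\in\mathbb C^{2D+1}:|\beta|_1\le B\}.
\]
If some coordinate of some $R_i$ differs from $1$ by more than $1/8$, we set $U\equiv1$ instead. Let $\tilde\theta$ minimize $U$ over $\Theta_m\coloneqq\{\xi\in\Theta:|\zeta(\xi)-1|\ge1/m\}$.

\begin{thm}\label{thm:upper}
Under Assumptions~\ref{A1} and~\ref{A4},
\[
P\bigl(|\tilde\theta-\theta|\le\exp(-m^{1-4\delta})\bigr)\to1,
\]
uniformly over $\theta\in\Theta_0$ and all positive continuous $V_0^\cdot$.
More precisely, with probability tending to one uniformly, the confidence set $\{\xi\in\Theta_m:U(\xi)\le\epsilon_m\}$ contains $\theta$ and lies within distance $\exp(-m^{1-4\delta})$ of it.
\end{thm}
\noindent We prove this in Section~\ref{sec:upper}.

For the converse, let $\mathcal V$ be the set of $1$-Lipschitz functions from $[0,1]$ to $[1/2,2]$, and write $P_{\theta,V_0}$ for the law of the data.

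\begin{thm}\label{thm:lower}
Let Assumption~\ref{A4} hold and let $T_j=j/d$, so that $m=\min(n,d)$. There is a constant $C$ such that, as $m\to\infty$, for all $\xi\in\Theta$ with $|\xi-\theta|\le(nd)^{-Cm}$ and all estimators $\check\theta$,
\[
\max_{\theta'\in\{\theta,\xi\}}\ \sup_{V_0\in\mathcal V}P_{\theta',V_0}\bigl(|\check\theta-\theta'|\ge|\xi-\theta|/2\bigr)\ge\frac12-o(1).
\]
If $d\le n$, this holds even when $V_0\equiv1$ is known.
\end{thm}
\noindent We prove this in Section~\ref{sec:lower}. Since $\xi$ may differ from $\theta$ in one coordinate only, the bound applies to $\eta$ and to $H$ separately. The two theorems immediately give the minimax rate.

\begin{cor}
Let Assumption~\ref{A4} hold, with $\Theta_0$ having nonempty interior. Suppose that $T_j=j/d$, $m\to\infty$ and $\log(nd)=m^{o(1)}$. Put
\[
\mathcal R(r)\coloneqq\inf_{\check\theta}\ \sup_{\theta\in\Theta_0,\,V_0\in\mathcal V}P_{\theta,V_0}(|\check\theta-\theta|\ge r).
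\]
Then, for every $\kappa>0$,
\[
\mathcal R\bigl(\exp(-m^{1-\kappa})\bigr)\to0,\qquad \liminf\mathcal R\bigl(\exp(-m^{1+\kappa})\bigr)\ge\frac12.
\]
\end{cor}

\begin{rem}
For fixed $(\theta,V_0)$, Theorems~\ref{thm:general} and~\ref{thm:upper} remain valid under any fixed measure equivalent to $P$, and hence under the physical measure.
\end{rem}

\begin{rem}
We do not determine the factor $m^{o(1)}$ in the exponent. Nor do we claim that Theorem~\ref{thm:general} is optimal for the kernels not covered by Assumption~\ref{A4}, such as the exponential kernel or \eqref{power} with $H-1/2$ a nonzero integer. At $H=1/2$, exponential convergence is impossible by Remark~\ref{rem:const}.
\end{rem}

\section{Some Estimates}\label{sec:tools}
The first two lemmas allow us to perturb the Brownian path at one date, at almost no cost and with almost no effect at other dates.

\begin{lem}\label{lem:shift}
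Let $\phi$ be a random element of $L^2(0,1)$, independent of $W$, with $\|\phi\|_{L^2}\le r$. Then the laws of $W$ and $W+\int_0^\cdot\phi$ are within $r/2$ in total variation.
\end{lem}
\begin{proof}
Given $\phi$, the relative entropy is $\|\phi\|_{L^2}^2/2$ by the Cameron--Martin formula. Apply Pinsker's inequality.
\end{proof}

\begin{lem}\label{lem:cancel}
Let $t\in\R$, $0<b\le1$, and let $0\le p<D$ be integers. There is a function $g$ supported on $[t-b,t+b]$, with $\|g\|_{L^2}\le2Db^{-1/2}(2D^2/b)^p$, such that
\begin{equation}\label{cancel}
\int_{t-b}^tgf=\frac{f^{(p)}(t)}{p!},\qquad \int_t^{t+b}gf=-\frac{f^{(p)}(t)}{p!}
\end{equation}
for all polynomials $f$ of degree less than $D$. If $f$ is holomorphic and bounded by $M$ on $|s-t|\le b/\mu$, where $\mu\le1/2$, then both identities hold up to an error of $2M\mu^D\|g\|_{L^2}$.
\end{lem}
\begin{proof}
On an interval of length $b$, such polynomials satisfy $\sup|f|\le Db^{-1/2}\|f\|_{L^2}$ by the Legendre expansion, and $\sup|f'|\le(2D^2/b)\sup|f|$ by Markov's inequality. On each half of $[t-b,t+b]$, take for $g$ the Riesz representative of the required functional. For the last claim, apply \eqref{cancel} to the Taylor polynomial of $f$.
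\end{proof}

\begin{lem}\label{lem:remez}
Let $Q$ be a complex polynomial of degree at most $J$ in $D$ variables, and let $E\subset[-1,1]^D$ have at least half the volume of the cube. Then $|Q|\le(200D)^J\sup_E|Q|$ on the closed unit polydisc.
\end{lem}
\begin{proof}
The Brudnyi--Ganzburg inequality \cite{BG} states that
\[
\sup_{\mathcal K}|Q|\le(4D|\mathcal K|/|E|)^J\sup_E|Q|
\]
for a real polynomial of degree at most $J$, a convex body $\mathcal K\subset\R^D$ and a measurable $E\subset\mathcal K$. Applied to $\operatorname{Re}(e^{\ii\phi}Q)$ for all $\phi$, it gives $|Q|\le M\coloneqq(8D)^J\sup_E|Q|$ on the cube.
If $x+\ii x'$ is in the polydisc, then $|Q(s_1x+s_2x')|\le M$ for $s_1,s_2\in[-1/2,1/2]$. By Bernstein's inequality, a polynomial of degree at most $J$ grows by a factor of at most $5^J$ from $[-1/2,1/2]$ to the unit disc. Apply this in each variable and take $(s_1,s_2)=(1,\ii)$.
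\end{proof}

The next lemma combines the symmetrization argument of \cite{VC} with a count of sign patterns, as in \cite{GoldbergJerrum}.

\begin{lem}\label{lem:vc}
Let $z_1,\dots,z_K$ be independent, with $K\ge\max(M,32)$. Let $Q_i(\vartheta,z)$ be real polynomials of degree at most $J$ in $\vartheta\in\R^M$, with coefficients measurable in $z$. Call $i$ good for $\vartheta$ if $P(Q_i(\vartheta,z_i)\le0)\ge1/2$. Then, outside an event of probability $2(8eJK)^M2^{-K/8}$, every $\vartheta$ with $\max_iQ_i(\vartheta,z_i)\le0$ has at least $K/2$ good indices.
\end{lem}
\begin{proof}
Let $(z_i')$ be an independent copy of $(z_i)$. If $\vartheta$ has fewer than $K/2$ good indices, the number of $i$ with $Q_i(\vartheta,z_i')>0$ has mean at least $K/4$ and variance at most $K/4$. It is therefore at least $K/8$ with probability at least $1/2$.
So the probability of failure is at most twice the probability that, for some $\vartheta$, none of the $Q_i(\vartheta,z_i)$ and at least $K/8$ of the $Q_i(\vartheta,z_i')$ are positive.

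Warren's theorem \cite{Warren} states that $n'\ge M$ real polynomials of degree at most $J$ in $M$ variables realize at most $(4eJn'/M)^M$ sign vectors in $\{\pm1\}^{n'}$. After subtracting a small positive constant, it shows that our $2K$ polynomials have at most $(8eJK)^M$ positivity patterns. Now swap each pair $(z_i,z_i')$ independently with probability $1/2$, which preserves the joint law. A given pattern produces the above configuration with probability at most $2^{-K/8}$.
\end{proof}

\begin{lem}\label{lem:match}
Let $F_0,F_1$ be $C^1$ maps from the unit ball of $\R^M$ to a Euclidean space, with Jacobians $\nabla F_0,\nabla F_1$. Let $\mathsf A=\nabla F_0(0)$ and $0<\varsigma\le1/4$. Suppose that, for all $b$ and $z$,
\[
|\mathsf A^\T b|\ge\varsigma|b|,\qquad\|\nabla F_0(z)-\mathsf A\|\le|z|/\varsigma,\qquad
|F_1-F_0|+\|\nabla F_1-\nabla F_0\|\le\varsigma^6.
\]
If $z$ is uniform on the ball of radius $\varsigma^4$, the laws of $F_0(z)$ and $F_1(z)$ are within $4M\varsigma$ in total variation.
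\end{lem}
\begin{proof}
Let $\mathsf A^+=\mathsf A^\T(\mathsf A\mathsf A^\T)^{-1}$, so that $\|\mathsf A^+\|\le1/\varsigma$. For $\iota=0,1$, put $g_\iota(z)=z+\mathsf A^+(F_\iota(z)-F_0(0)-\mathsf Az)$. Then $F_\iota=F_0(0)+\mathsf Ag_\iota$, so it suffices to compare $g_0(z)$ and $g_1(z)$.
On the ball of radius $\varsigma^4$ we have $|g_\iota(z)-z|\le2\varsigma^5$ and $\|\nabla g_\iota-\mathrm{Id}\|\le2\varsigma^2$. By the contraction principle, $g_\iota$ is injective there and its image contains the ball of radius $\varsigma^4(1-2\varsigma)$. On that smaller ball, the density of $g_\iota(z)$ is at least $(1+2\varsigma^2)^{-M}$ times that of $z$. The two laws thus share a mass of at least $(1-2\varsigma)^M(1+2\varsigma^2)^{-M}\ge1-4M\varsigma$.
\end{proof}

\section{Asymptotic Normality at Rate $n$}\label{sec:normal}
In this section, Assumptions~\ref{A1} and~\ref{A2} are in force, sums run over $i\le n_0$, and $\|\cdot\|_4$ is the norm of $L^4(L)$. Put
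\[
\Delta W_i=W_{t_i}-W_{t_{i-1}},\qquad Z_i=\int_{t_{i-1}}^{t_i}(\bar t_i-s)\,dW_s,\qquad
\rho=h\omega(h)+\Delta\omega(\Delta).
\]
The variables $\Delta W_i$ and $Z_i$ are all independent, and $Z_i$ has variance $\Delta^3/12$.

\begin{lem}\label{lem:expand}
We have $Y_i=k\,\Delta W_i+k'Z_i-\frac\Delta2k^2+E_i$ on $L$, where $\|\sum E_i\|_4=O_p(\rho)$ and $\sum\|E_i\|_4^2=O_p(\rho^2)$.
\end{lem}
\begin{proof}
For large $m$, only indices $j$ and times $t$ with $T_{j-1}-t\ge x_1/2$ are involved. For these, the stochastic Fubini theorem and It\^o's formula give, as in \cite{Tomita},
\[
d\log J_t^j=\kappa_t^j\,dW_t-\tfrac12(\kappa_t^j)^2dt,\qquad
\kappa_t^j=\frac1{J_t^j}\int_{T_{j-1}}^{T_j}k(u-t)V_t^u\,du,
\]
and $\kappa^j_t$ is bounded. Let $O_t^j$ be the oscillation of $u\mapsto\log V_t^u$ on $[T_{j-1},T_j]$. Since $\partial_uX_t(u)$ is Gaussian with bounded mean and variance, the $L^4(P)$ norm of $O^j_t$ is at most $C\omega(h)$.
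Under the density $V_t^u/J_t^j$, the mean of $u-\bar T_j$ is at most $\frac h2\min(1,e^{O_t^j}-1)\le hO_t^j$ in absolute value. Expanding $k$ to first order, we see that $\kappa_t^j-k(\bar T_j-t)$ is $O(h\omega(h))$ in $L^4(P)$. The same holds for the difference of the squares.

Linear interpolation of $k$ and $k^2$ between the midpoints costs another $O(h\omega(h))$. The first-order expansions of $k(x+\bar t_i-s)$ and of its square about $x$ have remainders $O(\Delta\omega(\Delta))$, and $\bar t_i-s$ has integral zero over $[t_{i-1},t_i]$. Hence
\[
E_i(x)=\int_{t_{i-1}}^{t_i}a_s(x)\,dW_s+\int_{t_{i-1}}^{t_i}b_s(x)\,ds,
\]
with adapted integrands that are $O(\rho)$ in $L^4(P)$, uniformly in $s$ and $x$. The Burkholder--Davis--Gundy inequality gives $E\|\sum E_i\|_4^4\le C\rho^4$ and $E\|E_i\|_4^4\le C\Delta^2\rho^4$.
\end{proof}

\begin{lem}\label{lem:shape}
With $p=k/\langle k,1\rangle$, we have $\|\hat p-p\|_4=O_p(\rho+\Delta^{3/2})$.
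\end{lem}
\begin{proof}
Let a tilde denote subtraction of the average over $i$. Centering removes the drift, so that $\tilde Y_i=k\,\widetilde{\Delta W}_i+k'\tilde Z_i+\tilde E_i$. We have
\[
\sum\widetilde{\Delta W}_i^2\xrightarrow{p}\tau,\qquad
\sum\widetilde{\Delta W}_i\tilde Z_i=O_p(\Delta^{3/2}),\qquad \sum\tilde Z_i^2=O_p(\Delta^2).
\]
The terms of $S$ involving $\tilde E_i$ are $O_p(\rho)$ by the Cauchy--Schwarz inequality and Lemma~\ref{lem:expand}. Thus $S=k\langle k,1\rangle\sum\widetilde{\Delta W}_i^2+O_p(\rho+\Delta^{3/2})$ in $L^4(L)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $\tau_n=n_0/n$, $Z=\sum Z_i$ and $\rho'=\rho+\Delta^{3/2}=h\omega(h)+o(1/n)$. By Lemma~\ref{lem:expand},
\[
A=kW_{\tau_n}-\frac{\tau_n}2k^2+k'Z+O_p(\rho).
\]
Since $k$ is positive and not constant on $L$, the Gram matrix of $(p,p^2)$ is invertible. By Lemma~\ref{lem:shape}, $(\hat p,\hat p^2)$ is within $O_p(\rho')$ of $(p,p^2)$ in $L^2(L)$. Therefore $\hat b_2=\langle k,1\rangle^2(-\tau_n/2+\varkappa Z)+O_p(\rho')$. As $Z=O_p(1/n)$, we obtain
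\begin{equation}\label{khat}
\hat k-k=-\frac{\varkappa Z}{\tau_n}\,k+O_p(\rho')\qquad\text{in }L^2(L).
\end{equation}
Admissibility and compactness give $|\xi-\theta|\le C\|k(\xi,\cdot)-k\|$ on $\Theta$. Hence $|\hat\theta-\theta|\le2C\|\hat k-k\|$, which proves (i).

In the setting of (ii), $\rho'=o(1/n)$. The first-order condition $\langle\nabla_\xi k(\hat\theta,\cdot),\hat k-k(\hat\theta,\cdot)\rangle=0$ holds with probability tending to one. Linearizing it and using \eqref{khat}, we get $n(\hat\theta-\theta)=-(\varkappa nZ/\tau)\mathsf v+o_p(1)$.
Finally, $nZ$ is the Wiener integral of a function that tends weakly to zero in $L^2$ and whose squared norm tends to $\tau/12$. It therefore converges stably to an independent $\mathcal N(0,\tau/12)$ variable.
\end{proof}

\section{Exponential Convergence}\label{sec:upper}
We now work under Assumptions~\ref{A1} and~\ref{A4}, with $m$ large. Positive constants $C$ and $\gamma$ may change from line to line. They depend only on $\Theta,\Theta_0,c,\delta$, and never on $V_0$ or the grid. Write $\theta=(\eta,a+1/2)$, $k_s(u)=k(u-s)$ and $\mathcal I=[1/4,3/4]$. Here $\|\cdot\|$ denotes the supremum norm on $\mathcal I$. Put
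\[
\tau_m=4m^{-2\delta},\qquad\lambda=m^{-\delta/2},\qquad\Omega_m=\Bigl\{\sup_{s\le\tau_m}|W_s|\le\lambda\Bigr\}.
\]
Then $s_K+\Delta_m\le\tau_m$ and $P(\Omega_m)\to1$. On $\Omega_m$, integration by parts gives
\begin{equation}\label{parts}
\Bigl|\int_0^tf\,dW\Bigr|\le\lambda\Bigl(|f(t)|+\int_0^t|f'|\Bigr),\qquad t\le\tau_m.
\end{equation}
Let $\nu_l$ be the probability measure on $\mathcal C_l\subset\mathcal I$ with density proportional to $V_0$. Define
\[
R(y,t)=\Bigl[\int e^{y-G_t/2}d\nu_l\Bigr]_{|l|\le D},\qquad
\Phi_\vartheta(y,t)=\beta^\T R(y,t)-\Psi\bigl(\xi,t,\alpha^\T R(y,t)\bigr)
\]
for $\vartheta=(\xi,\alpha,\beta)\in\Theta_m\times\mathcal A\times\mathcal B$. Here $y$ is a complex continuous function with $\|y\|\le1/20$, and $t$ is complex with $|t|\le t_*$. The constant $t_*<1/8$ is chosen so that $\|G_t\|\le1/10$.
On this domain, the coordinates of $R$ are within $1/8$ of $1$, so $|\alpha^\T R-1|\le1/4$. Thus $\Phi_\vartheta$ is holomorphic, bounded by $CB$, and $CB$-Lipschitz in $y$.
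On $\Omega_m$ we have $\|y_{s_i}\|\le C\lambda$ and $R_i=R(y_{s_i},s_i)$, so the residuals in \eqref{contrast} are $\Phi_\vartheta(y_{s_i},s_i)$.

We first check that the true parameter fits the data.

\begin{lem}\label{lem:fit}
On $\Omega_m$, $U(\theta)\le\epsilon_m$.
\end{lem}
\begin{proof}
We use the coordinate $v$, where $u=u(v)$. In it, $\mathcal C_l$ lies within $\varepsilon\sigma$ of $l\sigma$, with $\varepsilon=Cm^{-3\delta}$.
A real polynomial $Q(v)$ of degree at most $2D$ takes the value $\int Q\,d\nu_l$ at some point $v_l=(l+\varepsilon_l)\sigma$ with $|\varepsilon_l|\le\varepsilon$. These points are distinct, so the $2D+1$ averages determine $Q$. Hence there are a real vector $\alpha$ and a complex vector $\beta$ such that, for all such $Q$,
\begin{equation}\label{weights}
Q(0)=\sum_l\alpha_l\int Q\,d\nu_l,\qquad Q(2\pi\ii)=\sum_l\beta_l\int Q\,d\nu_l.
\end{equation}
Taking $Q=1$ gives $\sum_l\alpha_l=1$.

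To bound the weights, choose $Q$ whose averages are the signs of $\alpha_l$, of $\operatorname{Re}\beta_l$, or of $\operatorname{Im}\beta_l$. Then apply Lagrange's formula at the corresponding points $v_l$, with basis $L_l$. The product formula for $L_l$ gives
\[
|L_0(0)|\le e^{C\varepsilon\log D},\qquad
|L_l(0)|\le\frac{\varepsilon}{|l|}\cdot\frac{(D!)^2}{(D+l)!(D-l)!}\,e^{C\varepsilon\log D}\le\frac{2\varepsilon}{|l|}\quad(l\ne0).
\]
Since $\varepsilon\log D\to0$, we get $|\alpha|_1\le2$. Moreover, $|v_l-v_j|\ge\sigma|l-j|/2$ and $|2\pi\ii-v_l|\le7$, so
\[
\sum_l|L_l(2\pi\ii)|\le\sum_l\frac{(14/\sigma)^{2D}}{(D+l)!(D-l)!}=\frac{(28/\sigma)^{2D}}{(2D)!}\le C^D.
\]
Thus $|\beta|_1\le C^D\le B$.

Now fix $t\le\tau_m$. For $s\le t$, the function
\[
k(u(v)-s)=\eta x_0^a\,e^{av}(1-se^{-v}/x_0)^a
\]
is holomorphic on $|v|\le\gamma\log m$ if $\gamma$ is small. Together with its $s$-derivative, it is bounded there by $Cm^{(|a|+1)\gamma}$. Take $(|a|+1)\gamma<\delta/2$. By \eqref{parts}, $f(v)=\exp X_t(u(v))$ is then holomorphic and bounded by $e$ on this disc.
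Replacing $v=0$ by $v=2\pi\ii$ multiplies the kernel by $\zeta=\zeta(\theta)$. Therefore
\[
f(2\pi\ii)=\exp\bigl(\zeta y_t(1/2)-\zeta^2G_t(1/2)/2\bigr)=\Psi(\theta,t,f(0)).
\]
On $|v|\le7$, the Taylor polynomial of $f$ of degree $2D$ has error at most $C(7/(\gamma\log m))^{2D}$. By \eqref{weights} with $t=s_i$, the numbers $\alpha^\T R_i$ and $\beta^\T R_i$ are within $C^D(\log m)^{-2D}$ of $f(0)$ and $f(2\pi\ii)$, respectively. Since $\Psi$ is Lipschitz in its last argument, the claim follows.
\end{proof}

It remains to exclude wrong parameters. To this end we add a small independent perturbation to $W$, designed so that the $K$ observations become nearly independent given $W$.
Let $g_{ip}$, $0\le p<D$, be given by Lemma~\ref{lem:cancel} with $t=s_i$ and $b=\Delta_m$. Then $\|g_{ip}\|_{L^2}\le m^{4(p+1)}$. Let $z_i=(z_{ip})_{p<D}$ be uniform on $[-1,1]^D$, independent of each other and of $W$. Put
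\[
r=m^{-6},\qquad W^*=W+\int_0^\cdot\sum_{i\le K}\sum_{p<D}r^{p+1}z_{ip}\,g_{ip}.
\]
The integrand has $L^2$ norm at most $2/m$. By Lemma~\ref{lem:shift}, the laws of $W^*$ and $W$ are within $1/m$ in total variation.

Let $y^*_t$ be the analogue of $y_t$ for $W^*$, and let $e_{ip}=\partial_s^pk_s|_{s=s_i}/p!$. The function $s\mapsto k_s(u)$ is holomorphic and bounded on $|s-s_i|\le1/8$, uniformly in $u\in\mathcal I$, so $\|e_{ip}\|\le C8^p$.
At time $s_i$, both halves of each earlier perturbation have been integrated, and they cancel by Lemma~\ref{lem:cancel}. Only the first half of the $i$-th perturbation has been integrated. The same lemma, with $\mu=8\Delta_m$, therefore gives
\begin{equation}\label{decouple}
\|y^*_{s_i}-\mathsf y_i(z_i)\|\le m^{-D/2},\qquad
\mathsf y_i(z)\coloneqq y_{s_i}+\sum_{p<D}r^{p+1}z_pe_{ip}.
\end{equation}

In the next three lemmas we fix a path $W$ in $\Omega_m$. We call $\vartheta$ \emph{persistent} if, for at least $K/2$ indices $i$, the inequality $|\Phi_\vartheta(\mathsf y_i(z),s_i)|\le3\epsilon_m$ holds on at least half of the cube $[-1,1]^D$.

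\begin{lem}\label{lem:persist}
With probability at least $1-2^{-K/16}$ over $(z_i)$, every $\vartheta$ satisfying $\max_i|\Phi_\vartheta(y^*_{s_i},s_i)|\le\epsilon_m$ is persistent.
\end{lem}
\begin{proof}
The function $\Psi(\cdot,t,\cdot)$ is holomorphic on $\mathbb C^2\times\{|w-1|<1\}$, and locally bounded uniformly in $t\le t_*$. Its Taylor polynomial of degree $\lfloor m\rfloor$ at $(0,0,1)$ thus has error at most $C3^{-m}$ on $\Theta\times\{|w-1|\le1/4\}$. Replacing $\Psi$ by this polynomial turns $\Phi_\vartheta$ into a polynomial $\tilde\Phi_\vartheta$ of degree at most $m$ in the $6D+5$ real coordinates of $\vartheta$. Apply Lemma~\ref{lem:vc} to
\[
Q_i(\vartheta,z)=|\tilde\Phi_\vartheta(\mathsf y_i(z),s_i)|^2-4\epsilon_m^2.
\]
We have $CBm^{-D/2}+C3^{-m}\le\epsilon_m$. By \eqref{decouple}, the hypothesis on $\vartheta$ implies $Q_i(\vartheta,z_i)\le0$ for all $i$. In turn, $Q_i(\vartheta,z)\le0$ implies $|\Phi_\vartheta(\mathsf y_i(z),s_i)|\le3\epsilon_m$. The exceptional probability is at most $2(16emK)^{6D+5}2^{-K/8}\le2^{-K/16}$, because $D\log m=o(K)$.
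\end{proof}

We call a quantity \emph{negligible} if it is bounded by $(\log m)^{-\gamma D}$ for some constant $\gamma>0$. This property is preserved under multiplication by $B$, $C^D$ or $m^C$, and under fixed positive powers. Put
\[
J(\gamma)=\Bigl\lfloor\gamma D\,\frac{\log\log m}{\log m}\Bigr\rfloor.
\]
Then $m^{J(\gamma)}\le(\log m)^{\gamma D}$, while every fixed positive power of $m^{-J(\gamma)}$ is negligible.

\begin{lem}\label{lem:propagate}
If $\vartheta$ is persistent, then $\Phi_\vartheta(bk_s,t)$ is negligible, uniformly for complex $|b|,|s|,|t|\le\tau_m$.
\end{lem}
\begin{proof}
Let $i$ be one of the indices in the definition of persistence, and put
\[
\varphi(w)=\Phi_\vartheta\Bigl(y_{s_i}+\sum_{p<D}w_pe_{ip},\,s_i\Bigr),\qquad
\Pi_\mu=\{w\in\mathbb C^D:|w_p|\le\mu^{p+1}\text{ for all }p\}.
\]
For a small constant $\varrho>0$, $\varphi$ is holomorphic and bounded by $CB$ on $\Pi_\varrho$.

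Give $w_p$ the weight $p+1$, and let $Q$ be the sum of the Taylor monomials of $\varphi$ of weight at most $J=J(1/4)$. Then $\deg Q\le J$. Cauchy's estimates for $\mu\mapsto\varphi((\mu^{p+1}w_p)_p)$ give $|\varphi-Q|\le CB(r/\varrho)^J\le Bm^{-5J}$ on $\Pi_r$. By Lemma~\ref{lem:remez} in the variables $w_p/r^{p+1}$,
\[
\sup_{\Pi_r}|Q|\le(200D)^J(3\epsilon_m+Bm^{-5J})\le3m^J\epsilon_m+Bm^{-4J}.
\]
Hence $\varphi$ is negligible on $\Pi_r$.
For $w\in\Pi_1$, apply Hadamard's three circles theorem to $\mu\mapsto\varphi((\mu^{p+1}w_p)_p)$ with radii $r<2\lambda<\varrho$. The exponent $\log(\varrho/2\lambda)/\log(\varrho/r)$ tends to $\delta/12$, so $\varphi$ is negligible on $\Pi_{2\lambda}$.

Next, Taylor expansion about $s_i$ gives
\[
y_{s_i}=\sum_{p\ge0}\Bigl(\int_0^{s_i}(s'-s_i)^p\,dW_{s'}\Bigr)e_{ip},\qquad
bk_s=\sum_{p\ge0}b(s-s_i)^pe_{ip}.
\]
In both series the $p$-th coefficient is bounded by $\lambda^{p+1}$, by \eqref{parts} and because $2\tau_m\le\lambda$. Thus $bk_s=y_{s_i}+\sum_{p<D}w_pe_{ip}+O((8\lambda)^D)$ for some $w\in\Pi_{2\lambda}$. It follows that $|\Phi_\vartheta(bk_s,s_i)|\le(\log m)^{-\gamma D}$ for some $\gamma>0$, at $K/2$ or more dates $s_i$.

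Finally, interpolate $t\mapsto\Phi_\vartheta(bk_s,t)$ at $J'=J(\gamma/2)$ of these dates. They are at least $2/m$ apart, so on $|t|\le\tau_m$ the Lagrange polynomial is bounded by $J'm^{J'}(\log m)^{-\gamma D}$. Hermite's formula on the circle $|t|=t_*$ bounds the remainder by $CB(C\tau_m)^{J'}$. Both bounds are negligible.
\end{proof}

\begin{lem}\label{lem:rigid}
If $\vartheta=(\xi,\alpha,\beta)$ is persistent, then $|\xi-\theta|\le\exp(-m^{1-4\delta})$.
\end{lem}
\begin{proof}
Let $\Lambda f=\sum_l\alpha_l\int f\,d\nu_l$, so that $\Lambda1=1$ and $|\Lambda f|\le2\|f\|$. Put $F(b,s,t)=\Lambda(e^{bk_s-G_t/2})$, and write $\zeta=\zeta(\xi)$.
Since $\partial_tG_t=k_t^2$, the operator $\partial_t+\frac12\partial_b^2$ annihilates every coordinate of $R(bk_s,t)$ at $s=t$. The chain rule then gives, at $s=t$,
\[
\Bigl(\partial_t+\frac12\partial_b^2\Bigr)\Phi_\vartheta(bk_s,t)
=\frac{\zeta(1-\zeta)}2\,\Psi(\xi,t,F)\Bigl[\Bigl(\frac{\partial_bF}F\Bigr)^2-k(\xi,\tfrac12-t)^2\Bigr].
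\]
The left-hand side is negligible for $|b|,|t|\le\tau_m/2$, by Lemma~\ref{lem:propagate} and Cauchy's estimates. Since $|\zeta|=1$, $|1-\zeta|\ge1/m$ and $|\Psi|\ge1/C$, we conclude that
\begin{equation}\label{eikonal}
\Bigl(\frac{\partial_bF}F\Bigr)^2(b,t,t)-k(\xi,\tfrac12-t)^2\quad\text{is negligible for }|b|,|t|\le\tau_m/2.
\end{equation}

We claim that $\Lambda$ is close to a point evaluation. Take $t=0$ in \eqref{eikonal}. By continuity in $b$, there is a choice $\kappa=\pm k(\xi,1/2)$ such that
\[
|\Lambda((k-\kappa)e^{bk})|=|(\partial_bF-\kappa F)(b,0,0)|\le(\log m)^{-\gamma D},\qquad|b|\le\tau_m/2.
\]
Let $J=J(\gamma/4)$. For $p\le J$, Cauchy's estimates give
\[
|\Lambda((k-\kappa)k^p)|\le p!\,(2/\tau_m)^p(\log m)^{-\gamma D}\le m^{2J}(\log m)^{-\gamma D}\le m^{-2J}.
\]
Suppose that $\psi$ is holomorphic and bounded by a constant on a fixed complex neighborhood of the interval $k(\mathcal I)$. Its Chebyshev expansion, truncated at degree $J$, has error at most $Ce^{-J/C}$ on this interval, and its monomial coefficients have absolute sum at most $C^J$. Hence
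\begin{equation}\label{dirac}
|\Lambda((k-\kappa)\psi(k))|\le\epsilon'\coloneqq Ce^{-J/C}.
\end{equation}
Since $|a|\ge1/C$, the function $k$ is strictly monotone, with derivative bounded away from zero on $\mathcal I'=[1/5,4/5]$. If $\kappa\notin k(\mathcal I')$, then $\psi(w)=1/(w-\kappa)$ is allowed in \eqref{dirac} and gives $1\le\epsilon'$, which is false. So $\kappa=k(u_*)$ for some $u_*\in\mathcal I'$.
If $f$ is holomorphic and bounded by a constant on a fixed neighborhood of $\mathcal I'$, we may take $\psi(w)=(f(k^{-1}(w))-f(u_*))/(w-\kappa)$. This gives $\Lambda f=f(u_*)+O(\epsilon')$, as claimed.

Apply this to $f=e^{-G_t/2}$ and to $f=k_te^{-G_t/2}$. Then \eqref{eikonal} at $b=0$ becomes
\[
k(u_*-t)^2=k(\xi,\tfrac12-t)^2+O(\epsilon'),\qquad|t|\le\tau_m/2.
\]
Write $x_*=u_*+c$ and $\xi=(\eta',a'+1/2)$. Take logarithms and compare the derivatives of orders $0,1,2$ at $t=0$. By Cauchy's estimates, the three quantities
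\[
\log\frac{\eta x_*^a}{\eta'x_0^{a'}},\qquad\frac a{x_*}-\frac{a'}{x_0},\qquad\frac a{x_*^2}-\frac{a'}{x_0^2}
\]
are $O(m\epsilon')$. The last two give $a(x_0-x_*)/x_*^2=O(m\epsilon')$. Hence $x_*-x_0$, $a-a'$ and $\eta-\eta'$ are, in turn, $O(m\epsilon')$. Since $J\asymp m^{1-3\delta}\log\log m/\log m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\mathcal E$ be the event that every $\xi\in\Theta_m$ with $U(\xi)\le\epsilon_m$ satisfies $|\xi-\theta|\le\exp(-m^{1-4\delta})$. By Lemmas~\ref{lem:persist} and~\ref{lem:rigid}, for data generated by $W^*$ this event has probability at least $P(\Omega_m)-2^{-K/16}$. For data generated by $W$, its probability is smaller by at most $1/m$.
For large $m$ we have $\theta\in\Theta_m$, and Lemma~\ref{lem:fit} gives $U(\tilde\theta)\le U(\theta)\le\epsilon_m$ on $\Omega_m$. All the bounds are uniform in $\theta\in\Theta_0$ and $V_0$.
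\end{proof}

\section{The Minimax Lower Bound}\label{sec:lower}
Let $T_j=j/d$ and $N=nd$, and write $\theta=(\eta,a+1/2)$. Constants depend only on $\Theta,\Theta_0,c$. The data are equivalent to the at most $N$ numbers
\[
F_{ij}=\int_{\mathcal C_{ij}}V_{t_i}^u\,du,\qquad\mathcal C_{ij}=[\max(T_{j-1},t_i),T_j],\qquad t_i<T_j.
\]
Each of these intervals has length at least $1/N$.

Choose $\mu\in(0,1/2)$, with $\mu+H>1/2$ on $\Theta$ if $c=0$. Let $\Omega_N'$ be the event that the $\mu$-H\"older seminorm of $W$ on $[0,1]$ is at most $(\log N)^{2/3}$. By Fernique's theorem, $P(\Omega_N')\ge1-N^{-2}$ for large $N$. Write $X^\xi$ for the process $X$ with parameter $\xi$. The identity
\[
\int_0^tk(\xi,u-s)\,dW_s=k(\xi,u)W_t+\int_0^t\partial_xk(\xi,u-s)(W_s-W_t)\,ds
\]
shows that, on $\Omega_N'$ and for all $\xi\in\Theta$ and $t\le u$,
\begin{equation}\label{bounds}
|X_t^\xi(u)|+|\nabla_\xi X_t^\xi(u)|\le\log N,\qquad
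|\partial_uX_t(u)|\le N^C\ \text{ if }u-t\ge\frac1{2N}.
\end{equation}

We hide the change of parameter in the Brownian path when $d\le n$, and in the initial curve when $d>n$. Each case requires one nondegeneracy estimate.

\begin{lem}\label{lem:gramW}
Let $V_0\equiv1$. For a unit vector $b=(b_{ij})$, indexed by the pairs with $i\ge1$ and $t_i<T_j$, put
\[
f_i(s)=\sum_jb_{ij}\int_{\mathcal C_{ij}}k(u-s)V_{t_i}^u\,du,\qquad S_i=\sum_{i'=i}^{n-1}f_{i'},\qquad S_n=0.
\]
On $\Omega_N'$, there are $i\ge1$ and $s\in[t_{i-1},t_{i-1}+\Delta/2]$ with $|S_i(s)|\ge N^{-Cd}$.
\end{lem}
\begin{proof}
Let $\varepsilon$ be the largest value of $|S_i(s)|$ over these $i$ and $s$. We may assume $\varepsilon\le1$. By \eqref{bounds}, $S_i$ is holomorphic and bounded by $N^C$ on the rectangle
\[
t_i-4\Delta<\operatorname{Re}s<t_i-\Delta/8,\qquad|\operatorname{Im}s|<\Delta.
\]
Apply the two-constants theorem to this rectangle, slit along $[t_{i-1},t_{i-1}+\Delta/2]$. By scale invariance, there is an absolute constant $\gamma>0$ such that $|S_i|\le\varepsilon^\gamma N^C$ on the discs of radius $\Delta/4$ about $t_i-\Delta$ and $t_i-2\Delta$. Hence $f_i=S_i-S_{i+1}$ satisfies a bound of the same form on the disc about $t_{i-1}$.

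Let $x=u-t_{i-1}+c$ and $\mu_i(du)=\sum_jb_{ij}1_{\mathcal C_{ij}}(u)V_{t_i}^u\,du$. Then
\[
f_i^{(p)}(t_{i-1})=(-1)^p\eta\,a(a-1)\cdots(a-p+1)\int x^{a-p}\,d\mu_i.
\]
As $a$ is bounded away from the integers, Cauchy's estimates yield
\begin{equation}\label{moments}
\Bigl|\int x^{a-p}\,d\mu_i\Bigr|\le\varepsilon^\gamma N^{Cd},\qquad0\le p<d.
\end{equation}
Choose $i,j$ with $|b_{ij}|\ge N^{-1/2}$. Let $Q$ be a polynomial in $x$ with leading coefficient $\pm1$ whose roots are the interval endpoints at which $j'\mapsto b_{ij'}$ changes sign, with zero counted as positive. Choose its sign so that $Q\,d\mu_i\ge0$.
Then $\deg Q\le d-1$, the coefficients of $Q$ are bounded by $C^d$, and $|Q|\ge(3N)^{-d}$ on the middle third of $\mathcal C_{ij}$. By \eqref{bounds} and \eqref{moments},
\[
N^{-Cd}\le\int Q(x)\,x^{a-d+1}\,d\mu_i\le\varepsilon^\gamma N^{Cd}.\qedhere
\]
\end{proof}

For the second case, put $u_{jl}=T_j-l/(4nN)$ for $1\le l\le n$. Let $\mathsf A_j$ be the matrix $[\exp X_{t_i}(u_{jl})]_{i,l}$, whose at most $n$ rows are indexed by the $i\ge0$ with $t_i<T_j$. For these $i$ we have $u_{jl}-t_i\ge3/(4N)$.

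\begin{lem}\label{lem:gramV}
Let $d>n$. With probability at least $1-4/N$, we have $|\mathsf A_j^\T b|\ge N^{-Cn}|b|$ for all $j$ and $b$.
\end{lem}
\begin{proof}
Fix $j$ and a row $i\ge1$. Take $g$ from Lemma~\ref{lem:cancel} with center $t_i$, half-width $1/(4N)$, $p=0$ and $D=N$, so that $\|g\|_{L^2}\le N^2$. Shift $W$ by $z\int_0^\cdot g$, where $z$ is independent and uniform on $[0,N^{-4}]$.
On $\Omega_N'$, by that lemma with $\mu=1/2$, the shift has the following effect up to errors of $N^C2^{-N}$. The $(i,l)$ entry of $\mathsf A_j$ is multiplied by $e^{z\kappa_l}$, where $\kappa_l=k(u_{jl}-t_i)$, and the other rows are unchanged. The $\kappa_l$ are positive, bounded by $CN^{1/2}$, and at least $N^{-C}$ apart.

Given $W$, choose a unit vector $\mathsf e\in\R^n$ orthogonal to the other unshifted rows, and put
\[
f(z)=\sum_{l=1}^nc_le^{z\kappa_l},\qquad c_l=\mathsf e_l\exp X_{t_i}(u_{jl}).
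\]
By \eqref{bounds}, some $|c_l|$ is at least $N^{-2}$.
Suppose that $|f|\le\varepsilon$ on a subset of $[0,N^{-4}]$ of measure greater than $N^{-6}$. Each of the exponential sums $f\pm\varepsilon$ has at most $n$ real zeros, so $|f|\le\varepsilon$ on an interval of length $N^{-7}$.
Let $\mathsf S$ be translation by $N^{-8}$, and apply $\prod_{l'\ne l}(\mathsf S-e^{N^{-8}\kappa_{l'}})$ to $f$ at the left endpoint of this interval. All terms but the $l$-th are annihilated, and we obtain $|c_l|N^{-Cn}\le3^n\varepsilon$.
Consequently, for a larger $C$, we have $|f(z)|\ge N^{-Cn}$ with conditional probability at least $1-N^{-2}$.

In that case, pairing $\mathsf A_j^\T b$ with $\mathsf e$ shows that the shifted matrix satisfies
\begin{equation}\label{row}
|\mathsf A_j^\T b|\ge N^{-Cn}|b_i|-N^C2^{-N}\qquad\text{for all unit vectors }b.
\end{equation}
By Lemma~\ref{lem:shift}, \eqref{row} holds for the unshifted matrix with probability at least $1-3N^{-2}$. So, with probability at least $1-4/N$, it holds for all $j$ and $i\ge1$, and $\Omega_N'$ occurs.

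Since $d>n$, we have $n\log N=o(N)$. Thus \eqref{row} gives the claim when $|b_i|\ge N^{-3}$ for some $i\ge1$. Otherwise $|b_0|\ge1/2$. As row $0$ consists of ones and all entries are at most $N$, every coordinate of $\mathsf A_j^\T b$ is then at least $1/4$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose first that $d\le n$, and let $V_0\equiv1$. The observations at time $0$ are then deterministic, and we discard them. Let $M$ be a multiple of $2n$ between $N^{C_1d}$ and $2N^{C_1d}$, and let $\chi_l=\sqrt M\,1_{((l-1)/M,\,l/M]}$ for $1\le l\le M$.
For $z\in\R^M$, let $F_0(z)$ and $F_1(z)$ be the data generated by $W+\int_0^\cdot\sum_lz_l\chi_l$ under $\theta$ and $\xi$, respectively.

The $l$-th coordinate of $\nabla F_0(0)^\T b$ is $\int\chi_lS$, where $S=S_i$ on $(t_{i-1},t_i)$. On $\Omega'_N$, $S_i$ is $N^C$-Lipschitz on $[t_{i-1},t_{i-1}+\Delta/2]$. For $C_1$ large, Lemma~\ref{lem:gramW} therefore gives $|\nabla F_0(0)^\T b|\ge N^{-Cd}|b|$.
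The shift adds to $X_t^\xi(u)$ a linear form in $z$. This form and its $\xi$-gradient have bounded norms, because $k(\xi,\cdot)$ and $\nabla_\xi k(\xi,\cdot)$ are bounded in $L^2$. Together with \eqref{bounds}, this gives, for $|z|\le1$,
\begin{equation}\label{smooth}
\begin{gathered}
\|\nabla F_0(z)-\nabla F_0(0)\|\le N^C|z|,\\
|F_1-F_0|+\|\nabla F_1-\nabla F_0\|\le N^C|\xi-\theta|.
\end{gathered}
\end{equation}
Take $\varsigma=N^{-C_2d}$ with $C_2$ large, and $|\xi-\theta|\le\varsigma^7$. Let $z$ be independent of $W$ and uniform on the ball of radius $\varsigma^4$. We apply Lemma~\ref{lem:match} conditionally on $W$, and remove the shift by Lemma~\ref{lem:shift}. The total variation distance between $P_{\theta,1}$ and $P_{\xi,1}$ is then at most $N^{-2}+4M\varsigma+\varsigma^4$, which tends to zero.

Suppose next that $d>n$. Let $w=N^{-C_3n}$. For $z\in\R^N$ with $|z|\le1$, put
\[
V_0^u=1+\sum_{j,l}z_{jl}\,(w-|u-u_{jl}|)_+.
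\]
The summands have disjoint supports, so $V_0\in\mathcal V$. Let $F_0(z)$ and $F_1(z)$ be the data under $\theta$ and $\xi$ with this initial curve. They are affine in $z$ and satisfy \eqref{smooth} on $\Omega_N'$.
By \eqref{bounds}, $\nabla F_0$ is block diagonal with blocks $w^2(\mathsf A_j+O(N^Cw))$. For $C_3$ large, $|\nabla F_0^\T b|\ge N^{-Cn}|b|$ on the intersection of $\Omega'_N$ with the event of Lemma~\ref{lem:gramV}.
Take $\varsigma=N^{-C_4n}$ with $C_4$ large, $|\xi-\theta|\le\varsigma^7$, and $z$ independent and uniform on the ball of radius $\varsigma^4$. By Lemma~\ref{lem:match}, applied conditionally on $W$, the mixtures of $P_{\theta,V_0}$ and $P_{\xi,V_0}$ over this prior are within $5/N+4N\varsigma\to0$ in total variation.

In both cases we have two laws, each a mixture over $V_0\in\mathcal V$, whose total variation distance tends to zero. The events $\{|\check\theta-\theta|<|\xi-\theta|/2\}$ and $\{|\check\theta-\xi|<|\xi-\theta|/2\}$ are disjoint. Their probabilities under the respective laws therefore sum to at most $1+o(1)$, which proves the theorem.
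\end{proof}

\end{document}
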